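# Beyond fully closed maps: LUR renorming of $C(K)$ by localization off the diagonal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manev proved that LUR renormability passes to $C(X)$ from the base and the fibres of a fully closed map $X\to Y$. We prove this for a larger class of maps, which is closed under compositions of any countable transfinite length. The method also gives a pointwise lower semicontinuous LUR norm on $C(K)$ for every Fedorchuk compactum of countable spectral height and for every descriptive compactum. This answers questions of Manev and Haydon. In the opposite direction, we show that Manev's theorem cannot be iterated $\omega$ times with arbitrary LUR fibres. The counterexample is a $\sigma$-fragmentable space $C(K)$ with no equivalent Kadec norm.

## 1. Introduction

Compact spaces are Hausdorff and scalars are real. A norm is *locally uniformly rotund* (LUR) if $\|x_n\|=\|x\|=1$ and $\|x+x_n\|\to2$ imply $x_n\to x$.

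Throughout, $\tau$ is either the pointwise topology $\tau_p$ or the weak topology, with the same choice for all spaces. We say that $C(K)$ is *$\tau$-LUR* if it has an equivalent $\tau$-lower semicontinuous LUR norm. For the weak topology this is ordinary LUR renormability.

### Previous results

A continuous surjection $\pi:X\to Y$ of compacta is *fully closed* if $\pi(A)\cap\pi(B)$ is finite for all disjoint closed sets $A,B\subset X$. A *Fedorchuk compactum* is the limit of a continuous well-ordered inverse system which starts with a point and whose neighbouring bonding maps are fully closed with metrizable fibres. Its *spectral height* is the least length of such a system.

* Gul'ko, Ivanov, Shulikina and Troyanski [3] proved that $C(K)$ is $\tau_p$-LUR for Fedorchuk compacta of spectral height $3$.
* Manev [8] proved that $C(X)$ is $\tau_p$-LUR if $\pi:X\to Y$ is fully closed and $C(Y)$ and all $C(\pi^{-1}(y))$ are $\tau_p$-LUR. This covers finite spectral height. He asked two questions: whether countable spectral height suffices, and whether, in a system of countable length, metrizability of the fibres $F$ can be replaced by LUR renormability of $C(F)$.
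* Manev [9] later treated countable systems with metrizable fibres under the additional assumption that *all* bonding maps, not only the neighbouring ones, are fully closed.
* Haydon [5] proved that $C(K)$ is LUR renormable if $K$ is descriptive and is a continuous image of a Radon–Nikodým compactum; see also [10]. He asked whether descriptiveness alone suffices.

### New results

Let $\Delta$ denote the diagonal. For a continuous surjection $\pi:X\to Y$ of compacta put
$$R_\pi=\{(x,x')\in X^2:\pi(x)=\pi(x')\},\qquad \hat\pi(x,x')=\pi(x).$$
The map $\pi$ is fully closed exactly when $\hat\pi$ is locally constant on $R_\pi\setminus\Delta$ (Proposition 4.1).

**Definition.** The map $\pi$ is *$\sigma$-fully closed* if $R_\pi\setminus\Delta$ is a countable union of subspaces on each of which $\hat\pi$ is locally constant.

For example, it suffices that the sets $\pi(A)\cap\pi(B)$, instead of being finite, are scattered with heights bounded by a countable ordinal. Fully closed maps are not closed under composition, whereas $\sigma$-fully closed maps are closed under continuous compositions of any countable length.

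**Theorem A.** *Let $\pi:X\to Y$ be $\sigma$-fully closed. If $C(Y)$ and all the spaces $C(\pi^{-1}(y))$ are $\tau$-LUR, then $C(X)$ is $\tau$-LUR.*

A family of sets is *isolated* if each member misses the closure of the union of the others. It is *$\sigma$-isolated* if it is a countable union of isolated families. A compactum is *descriptive* if it has a $\sigma$-isolated network. We say that $K$ has *property (D)* if $K^2\setminus\Delta$ is the union of a $\sigma$-isolated family of sets whose closures in $K^2$ miss $\Delta$.

**Theorem B.** *If $K$ has (D), then $C(K)$ is $\tau_p$-LUR. Every descriptive compactum, and in particular every metrizable one, has (D).*

This answers Haydon's question. It also answers the Banach space form of his question: a Banach space whose dual norm is weak\*-LUR is LUR renormable, because its dual ball is descriptive [14].

**Theorem C.** *Let $(X_\alpha)_{\alpha\le\gamma}$, $\gamma<\omega_1$, be a continuous inverse system of compacta whose neighbouring maps $\pi_\alpha:X_{\alpha+1}\to X_\alpha$ are $\sigma$-fully closed. Suppose that:*

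1. *$C(X_0)$ is $\tau$-LUR, and so is $C(F)$ for every fibre $F$ of every $\pi_\alpha$;*
2. *for all but finitely many $\alpha$, every fibre of $\pi_\alpha$ has (D).*

*Then $C(X_\gamma)$ is $\tau$-LUR. In particular, $C(K)$ is $\tau_p$-LUR for every Fedorchuk compactum $K$ of countable spectral height.*

This answers Manev's first question and contains the renorming theorems of [3], [8] and [9]. The answer to his second question is negative, so hypothesis 2 cannot be omitted. Recall that a norm is *Kadec* if the weak and norm topologies agree on its unit sphere. Every LUR norm is Kadec.

**Theorem D.** *There is a scattered compactum $K=\varprojlim_{k<\omega}X_k$ with the following properties.*

1. *$X_0$ is a point, all bonding maps are fully closed, and $C(F)$ is $\tau_p$-LUR for every fibre $F$ of every map $X_{k+1}\to X_k$.*
2. *$C(K)$ has no equivalent Kadec norm.*
3. *For every $\varepsilon>0$, $C(K)$ is a countable union of sets in each of which every point has a relative $\tau_p$-neighbourhood of norm diameter at most $\varepsilon$.*

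Property 3 is the pointwise JNR property, and it implies $\sigma$-fragmentability. Thus Theorem D also refutes the conjecture, recorded in [4], that every $\sigma$-fragmentable Banach space has a Kadec renorming.

The main new tool is the localization theorem, Theorem 3.3. The only renorming theorem that the proofs of Theorems A–D take from the literature is the following.

**Slice criterion** (Moltó–Orihuela–Troyanski [11], Raja [13]). *$C(X)$ is $\tau$-LUR if and only if, for every $\varepsilon>0$, one can write $C(X)=\bigcup_nE_n$ so that each $f\in E_n$ lies in a $\tau$-open half-space $H$ with $\operatorname{diam}(H\cap E_n)<\varepsilon$.*

## 2. Slicely constant maps

This section uses the language of the nonlinear transfer technique [12]. Its lemmas are versions of known tools: Deville's lemma [1, VII.1.1], Stone's paracompactness argument, and the three-space theorem [2]. We prove them in the forms we need.

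A *half-space* is a set $\{\ell>0\}$, where $\ell$ is a $\tau$-continuous affine function on $C(X)$. A map $a$ from $D\subset C(X)$ into any set is *slicely constant* if each $f\in D$ lies in a half-space $H$ such that $a$ is constant on $H\cap D$. It is *$\sigma$-slicely constant*, abbreviated *$\sigma$-sc*, if $D$ is a countable union of sets on each of which $a$ is slicely constant.

Restrictions of $\sigma$-sc maps, and arbitrary functions of their values, are $\sigma$-sc. A map that is $\sigma$-sc on each of countably many sets is $\sigma$-sc on their union.

**Lemma 2.1.** *If $a$ is $\sigma$-sc on $D$ and $b$ is $\sigma$-sc on each level set of $a$, then $(a,b)$ is $\sigma$-sc on $D$.*

In particular, a finite tuple of $\sigma$-sc maps is $\sigma$-sc. Also, if $a$ and all the maps $b_i$ are $\sigma$-sc, then so is $f\mapsto b_{a(f)}(f)$. We use these consequences freely.

*Proof.* After a countable splitting, we may assume that $D$ is bounded, that $a$ is slicely constant, and that $b$ is slicely constant on each level set of $a$. For $f\in D$ choose $\tau$-continuous affine functions $\ell_f,k_f$, positive at $f$ and of modulus at most $1$ on $D$, such that for $g\in D$:

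* $\ell_f(g)>0$ implies $a(g)=a(f)$;
* $a(g)=a(f)$ and $k_f(g)>0$ imply $b(g)=b(f)$.

Put $\varphi(f)=\sup_{h\in D}\ell_h(f)\in(0,1]$. For rationals $q>0$ and $0<\delta<1$, let
$$D_{q,\delta}=\{f\in D:k_f(f)>\delta,\ \ q(1-\delta)<\varphi(f)\le q\}.$$
These sets cover $D$.

Given $f\in D_{q,\delta}$, choose $h$ with $\ell_h(f)>q(1-\delta)$. The half-space $H=\{\ell_h+qk_f>q\}$ contains $f$. Let $g\in H\cap D_{q,\delta}$. Since $k_f(g)\le1$, we have $\ell_h(g)>0$, so $a(g)=a(h)=a(f)$. Since $\ell_h(g)\le q$, we have $k_f(g)>0$, so $b(g)=b(f)$. ∎

**Lemma 2.2.** *Let each $\varphi_i:C(X)\to\mathbb R$, $i\in I$, be a supremum of $\tau$-continuous linear functionals, and let $r>0$. Then $S(f)=\{i:\varphi_i(f)>r\}$ is $\sigma$-sc on $\{f:S(f)\text{ is finite}\}$.*

*Proof.* Put $\psi(f)=\sum_i(\varphi_i(f)-r)^+$. Split the domain into countably many pieces on each of which, for fixed $k,q$ and $\delta>0$,
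$$|S(f)|=k,\qquad \varphi_i(f)>r+\delta\ \ (i\in S(f)),\qquad q-\delta<\psi(f)\le q.$$
Given $f$ in such a piece, choose $\tau$-continuous linear $\ell_i\le\varphi_i$ so that $f$ lies in
$$H=\Big\{g:\sum_{i\in S(f)}(\ell_i(g)-r)>q-\delta\Big\}.$$
If $g$ is in the same piece and $S(g)\ne S(f)$, then $S(g)\setminus S(f)\ne\emptyset$. The displayed sum is then at most $\psi(g)-\delta\le q-\delta$, so $g\notin H$. ∎

Call a seminorm $p$ on $C(X)$ *controlled* if for every $\varepsilon>0$ there is a $\sigma$-sc map $a:C(X)\to C(X)$ with $p(f-a(f))<\varepsilon$ for all $f$. It suffices to have countably many $\sigma$-sc maps $a_j$ with $\inf_jp(f-a_j(f))=0$ for all $f$, since we can then use the first suitable $j$ for each $f$.

**Lemma 2.3.** *$C(X)$ is $\tau$-LUR if and only if the supremum norm is controlled.*

*Proof.* The "if" part follows at once from the slice criterion.

Conversely, well-order $C(X)$ and let $a(f)$ be the first element at distance less than $\varepsilon$ from $f$. The sets $D_k=\{f:\|f-a(f)\|<\varepsilon-1/k\}$ cover $C(X)$. If $f,g\in D_k$ and $\|f-g\|<1/k$, then $a(f)=a(g)$ by minimality. Intersecting $D_k$ with the pieces given by the slice criterion for $1/k$ shows that $a$ is $\sigma$-sc. ∎

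Given a continuous surjection $\pi:X\to Y$, regard $C(Y)$ as a subspace of $C(X)$. Write $\operatorname{osc}_yf$ for the oscillation of $f$ on $\pi^{-1}(y)$. We use the classical formula (see, for example, [9, Proposition 2.1])
$$d(f):=\operatorname{dist}(f,C(Y))=\tfrac12\sup_y\operatorname{osc}_yf.\tag{1}$$

**Lemma 2.4.** *If $d$ is controlled and $C(Y)$ is $\tau$-LUR, then $C(X)$ is $\tau$-LUR.*

*Proof.* Take $\sigma$-sc maps $c_k$ with $d(f-c_k(f))<2^{-k-1}$. Put $a_1=c_1$. Recursively choose $a_{k+1}(f)\in c_{k+1}(f)+C(Y)$, depending only on the pair $(a_k(f),c_{k+1}(f))$, with $\|a_{k+1}(f)-a_k(f)\|<2^{-k}$. The maps $a_k$ are $\sigma$-sc, and their limit $A$ satisfies
$$\|A(f)-a_k(f)\|\le2^{1-k},\qquad \rho(f):=f-A(f)\in C(Y).$$

Let $b:C(Y)\to C(Y)$ be $\sigma$-sc with $\|g-b(g)\|<\varepsilon$. We show that $b\circ\rho$ is $\sigma$-sc.

Every $\tau$-continuous linear functional on $C(Y)$ extends to one on $C(X)$. Hence $C(Y)$ is a countable union of sets $G$, each having a number $\delta>0$ with the following property. For $g\in G$ there is a $\tau$-continuous linear functional $\ell_g$ on $C(X)$, with $\|\ell_g\|\le1$, such that
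$$g'\in G,\quad \ell_g(g'-g)>-\delta\quad\Longrightarrow\quad b(g')=b(g).$$
Fix such $G,\delta$, and take $k$ with $2^{2-k}<\delta/2$. If $f,f'\in\rho^{-1}(G)$ and $a_k(f)=a_k(f')$, then $\|A(f)-A(f')\|<\delta/2$. So $\ell_{\rho(f)}(f'-f)>-\delta/2$ implies $b(\rho(f'))=b(\rho(f))$. Thus $b\circ\rho$ is slicely constant on each level set of $a_k$ in $\rho^{-1}(G)$. By Lemma 2.1, it is $\sigma$-sc.

For every $k$, the map $a_k+b\circ\rho$ is therefore $\sigma$-sc, and it is within $\varepsilon+2^{1-k}$ of the identity. Apply Lemma 2.3. ∎

## 3. Localization off the diagonal

For $p=(x,x')\in X^2$ put $\partial f(p)=|f(x)-f(x')|$. We say that $f$ *separates* $p$ if $\partial f(p)>0$.

**Definition.** A set $P\subset X^2$ is *tame* if there is a countable family $\mathcal Z$ of $\sigma$-sc maps $C(X)\to C(X)$ such that, whenever $f$ separates a pair $p\in P$, some $z(f)$ with $z\in\mathcal Z$ separates $p$.

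Subsets of tame sets are tame. For closed $F\subset X$ write $\|f\|_F=\sup_F|f|$. Here and below, $\sup\emptyset=0$.

**Lemma 3.1.** *Let $F\subset X$ be closed.*

*(a) Every closed subset of $X^2$ disjoint from $\Delta$ is tame.*

*(b) $F^2$ is tame if and only if $\|\cdot\|_F$ is controlled. In particular, $X^2$ is tame if and only if $C(X)$ is $\tau$-LUR.*

*(c) If $C(F)$ is $\tau$-LUR, then $F^2$ is tame.*

*Proof.* (a) By compactness, finitely many functions suffice to separate all pairs in the set. Use the corresponding constant maps.

(b) If the seminorm is controlled, use the approximating maps for $\varepsilon=1/n$. Conversely, let $\mathcal Z$ witness tameness. Then $f(x)=f(x')$ whenever $x,x'\in F$ are not separated by any $z(f)$. By the Stone–Weierstrass theorem, $f$ is a uniform limit on $F$ of rational polynomials in the functions $z(f)$. Such polynomials define countably many $\sigma$-sc maps of $f$, so $\|\cdot\|_F$ is controlled. The last assertion follows from Lemma 2.3.

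(c) Take an approximating map $a$ on $C(F)$ from Lemma 2.3, and fix a Tietze extension of each element of $C(F)$. The map sending $f$ to the extension of $a(f|_F)$ is $\sigma$-sc, because restriction is linear and $\tau$-continuous. Apply (b). ∎

The following notation and lemma are adapted from [5, Section 3]. Let $\mathcal N_1,\mathcal N_2,\dots$ be isolated families in a compact space. Put
$$A_n=\overline{\bigcup\mathcal N_n},\qquad N^*=A_n\setminus\overline{\bigcup(\mathcal N_n\setminus\{N\})}\ \ (N\in\mathcal N_n),\qquad B_n=A_n\setminus\bigcup_{N\in\mathcal N_n}N^*.$$
Then $N\subset N^*\subset\overline N$. For each $n$, the sets $N^*$ are pairwise disjoint and relatively open in $A_n$, and $B_n$ is closed. Let $\mathcal C_n$ be the finite family of closed sets
$$A_n\cap\bigcap_{j\in J}B_j,\qquad J\subset\{1,\dots,n-1\}.$$

**Lemma 3.2.** *If a nonempty compact set $M$ is covered by $\bigcup_n\mathcal N_n$, then there are $n$ and $C\in\mathcal C_n$ with $M\cap C\ne\emptyset$ and $M\cap C\cap B_n=\emptyset$.*

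*Proof.* Put $M_0=M$. Let $M_n=M_{n-1}\cap B_n$ if this set is nonempty, and $M_n=M_{n-1}$ otherwise. Choose $p\in\bigcap_nM_n$, and then $n$ with $p\in A_n\setminus B_n$. Since $p\in M_n\setminus B_n$, we must have $M_{n-1}\cap B_n=\emptyset$. Finally, $p\in M_{n-1}\cap A_n=M\cap C$ for some $C\in\mathcal C_n$. ∎

**Theorem 3.3 (localization).** *Let $P\subset X^2$ be closed. If $P\setminus\Delta$ is covered by a $\sigma$-isolated family of subsets of $P$ with tame closures, then $P$ is tame.*

*Proof.* Write the family as $\bigcup_n\mathcal N_n$ and use the notation above. Well-order each $\mathcal N_n$. For each member $N$, let $(w_{N,j})_{j\ge1}$ witness the tameness of $\overline N$.

*Construction of the maps.* Fix a finite, possibly empty, set $Z$ of $\sigma$-sc maps $C(X)\to C(X)$. For $n\ge1$, $C\in\mathcal C_n$ and rational $r>0$, put
$$Q(f)=\{p\in C:\text{no } z(f),\ z\in Z,\text{ separates }p\},$$
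$$S(f)=\Big\{N\in\mathcal N_n:\sup_{p\in N^*\cap Q(f)}\partial f(p)>r\Big\}.$$
The compact set $Q(f)$ depends only on $(z(f))_{z\in Z}$, so $Q$ is $\sigma$-sc. Apply Lemma 2.2 on each level set of $Q$, and then Lemma 2.1. This shows that $S$ is $\sigma$-sc on the set where it is finite.

For $l,j\ge1$ consider the map sending $f$ to $w_{N,j}(f)$, where $N$ is the $l$-th member of $S(f)$. Give it the value $0$ if $S(f)$ is infinite or has fewer than $l$ members. This map is $\sigma$-sc by Lemma 2.1. As $n,C,r,l,j$ vary, we obtain countably many maps, which we call *derived from $Z$*.

Iterating $\omega$ times gives a countable family $\mathcal Z$ of $\sigma$-sc maps that contains every map derived from any of its finite subsets. We show that $\mathcal Z$ witnesses the tameness of $P$.

*Verification.* Suppose that it does not. Then, for some $f$ and some $m>0$, the compact set
$$M=\{p\in P:\partial f(p)\ge m,\ \text{and no } z(f),\ z\in\mathcal Z,\text{ separates }p\}$$
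is nonempty. It misses $\Delta$. By Lemma 3.2 there are $n$, $C\in\mathcal C_n$ and $p_0\in M\cap C$, with $M\cap C\cap B_n=\emptyset$.

By compactness, there are a finite $Z\subset\mathcal Z$ and a rational $r\in(0,m)$ such that the corresponding set $Q(f)$ satisfies
$$Q(f)\cap\{\partial f\ge r\}\cap B_n=\emptyset.$$
The compact set $Q(f)\cap\{\partial f\ge r\}$ is therefore covered by the disjoint relatively open sets $N^*$, $N\in\mathcal N_n$. It meets only finitely many of them, so $S(f)$ is finite.

The point $p_0$ lies in this compact set, so $p_0\in N_0^*$ for some $N_0\in\mathcal N_n$. Since $\partial f(p_0)>r$, we have $N_0\in S(f)$. Since $p_0\in\overline{N_0}$, some $w_{N_0,j}(f)$ separates $p_0$. But this function is the value at $f$ of a map derived from $Z$, and that map belongs to $\mathcal Z$. This contradicts $p_0\in M$. ∎

**Proof of Theorem B.** If $K$ has (D), then $K^2$ is tame by Lemma 3.1(a) and Theorem 3.3. So $C(K)$ is $\tau_p$-LUR by Lemma 3.1(b).

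Suppose $K$ has a network $\bigcup_n\mathcal M_n$ with each $\mathcal M_n$ isolated. Each family
$$\{M\times M':M\in\mathcal M_n,\ M'\in\mathcal M_m,\ \overline M\cap\overline{M'}=\emptyset\}$$
is isolated, and the closures of its members miss $\Delta$. Distinct points have neighbourhoods with disjoint closures, so these families cover $K^2\setminus\Delta$. ∎

## 4. The transfer theorem

A space is *$\sigma$-discrete* if it is a countable union of discrete subspaces.

**Proposition 4.1.** *Let $\pi:X\to Y$ be a continuous surjection of compacta.*

*(a) $\pi$ is fully closed if and only if $\hat\pi$ is locally constant on $R_\pi\setminus\Delta$.*

*(b) Suppose there is $\gamma<\omega_1$ such that the Cantor–Bendixson derivative $(\pi(A)\cap\pi(B))^{(\gamma)}$ is empty for all disjoint closed $A,B$. Then $\pi$ is $\sigma$-fully closed.*

*(c) If $(X_\alpha)_{\alpha\le\gamma}$, $\gamma<\omega_1$, is a continuous inverse system with $\sigma$-fully closed neighbouring maps, then $X_\gamma\to X_0$ is $\sigma$-fully closed.*

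*(d) If $\pi$ is $\sigma$-fully closed and $P\subset R_\pi\setminus\Delta$ is compact, then $\hat\pi(P)$ is $\sigma$-discrete.*

*Proof.* (a) We have $\pi(A)\cap\pi(B)=\hat\pi(R_\pi\cap(A\times B))$. A locally constant map has finite image on a compact set. Conversely, if $\pi$ is fully closed, the continuous map $\hat\pi$ takes finitely many values near each point of $R_\pi\setminus\Delta$. It is therefore locally constant there.

(b) Put $R^0=R_\pi\setminus\Delta$. Obtain $R^{\xi+1}$ by removing from $R^\xi$ the points at which $\hat\pi|_{R^\xi}$ is locally constant, and take intersections at limit ordinals. If $U,V$ are open with disjoint closures, induction on $\xi$ gives
$$\hat\pi(R^\xi\cap(U\times V))\subset(\pi(\overline U)\cap\pi(\overline V))^{(\xi)}.$$
For the successor step, note that a point $p\in R^{\xi+1}\cap(U\times V)$ is a limit of points of $R^\xi\cap(U\times V)$ whose images differ from $\hat\pi(p)$. Hence $R^\gamma=\emptyset$, and the sets $R^\xi\setminus R^{\xi+1}$, $\xi<\gamma$, give the required decomposition.

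(c) Let $p_\alpha:X_\gamma\to X_\alpha$ be the projections and $\pi_\alpha$ the neighbouring maps. Write $R_{\pi_\alpha}\setminus\Delta=\bigcup_nR_{\alpha,n}$, with $\hat\pi_\alpha$ locally constant on each piece. By continuity of the system, a pair in $R_{p_0}\setminus\Delta$ is first separated at a successor stage. Thus
$$R_{p_0}\setminus\Delta=\bigcup_{\alpha<\gamma}\bigcup_n(p_{\alpha+1}\times p_{\alpha+1})^{-1}(R_{\alpha,n}).\tag{2}$$
On the piece with indices $\alpha,n$, the map $(x,x')\mapsto p_\alpha(x)$ is locally constant. Hence so is $\hat p_0$.

(d) Write $R_\pi\setminus\Delta=\bigcup_nR_n$ as in the definition. Apply the notation of Section 3 to the isolated families
$$\mathcal N_n=\{P\cap R_n\cap\hat\pi^{-1}(y):y\in Y\}.$$
The map $\hat\pi$ is constant on each $N^*$, since $N^*\subset\overline N$.

Given $y\in\hat\pi(P)$, apply Lemma 3.2 to $M=P\cap\hat\pi^{-1}(y)$. We get $C\in\mathcal C_n$ such that $C\cap\hat\pi^{-1}(y)$ is nonempty and misses $B_n$. This set is therefore open in $C$. Consequently $\hat\pi(C)\setminus\{y\}$ is compact, and $y$ is isolated in $\hat\pi(C)$. There are only countably many sets $C$, which proves (d). ∎

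**Proof of Theorem A.** By Lemma 2.4, it suffices to show that $d=\operatorname{dist}(\cdot,C(Y))$ is controlled. Fix $\varepsilon>0$.

Let $\mathcal S$ be the family of compact $\sigma$-discrete subsets of $Y$. It is closed under finite unions. By Proposition 4.1(d), it contains every set
$$S(g,\delta)=\{y:\operatorname{osc}_yg\ge\delta\}=\hat\pi(R_\pi\cap\{\partial g\ge\delta\}),\qquad g\in C(X),\ \delta>0.$$

*Step 1. There is a $\sigma$-sc map $S_1:C(X)\to\mathcal S$ with $S(f,\varepsilon)\subset S_1(f)$.*

With $R_n$ as above, the families $\{R_n\cap(\pi^{-1}(y))^2:y\in Y\}$ are isolated. Their members have tame closures by Lemma 3.1(c). By Theorem 3.3, $R_\pi$ is tame. Let $(z_j)$ witness this.

Compactness of $R_\pi\cap\{\partial f\ge\varepsilon\}$ gives a $k$ such that
$$S(f,\varepsilon)\subset\bigcup_{j\le k}S(z_j(f),1/k).$$
For fixed $k$, the right side is a $\sigma$-sc function of $f$. Let $S_1(f)$ be this set for the least suitable $k$.

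*Step 2. For each $S\in\mathcal S$, the seminorm $\|\cdot\|_{\pi^{-1}(S)}$ is controlled.*

Write $S=\bigcup_nD_n$ with each $D_n$ discrete. The families
$$\{\pi^{-1}(y)\times\pi^{-1}(y'):y\in D_n,\ y'\in D_m\}$$
are isolated and cover $(\pi^{-1}(S))^2$. Their members are closed. They are tame by Lemma 3.1(a) when $y\ne y'$, and by Lemma 3.1(c) when $y=y'$. Apply Theorem 3.3 and Lemma 3.1(b).

*Step 3. Averaging.*

By countable splitting, we may work on a ball $\{\|f\|\le c\}$. Step 2, followed by truncation, gives for each $S\in\mathcal S$ a $\sigma$-sc map $u_S$ on this ball with
$$\|f-u_S(f)\|_{\pi^{-1}(S)}<\varepsilon,\qquad \|u_S(f)\|\le c.$$
Choose $m$ with $4c/m<\varepsilon$. For $i=1,\dots,m$ define recursively
$$g_i(f)=u_{S_i(f)}(f),\qquad S_{i+1}(f)=S_i(f)\cup S(g_i(f),\varepsilon).$$
By Lemma 2.1 all these maps are $\sigma$-sc, and so is $g=\frac1m\sum_{i=1}^mg_i$.

Fix $f$ and $y$. If $y\in S_i(f)$, then $\operatorname{osc}_y(f-g_i(f))\le2\varepsilon$. The same bound holds if $y\notin S_{i+1}(f)$, since both functions then have oscillation less than $\varepsilon$ on the fibre. The sets $S_i(f)$ increase, so at most one index $i$ falls under neither case. For that index the oscillation is at most $4c$.

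Hence $\operatorname{osc}_y(f-g(f))\le3\varepsilon$ for all $y$. By (1), $d(f-g(f))\le3\varepsilon/2$. Thus $d$ is controlled. ∎

**Proof of Theorem C.** First suppose that the fibres of every $\pi_\alpha$ have (D). We show that every fibre $F$ of $p_0:X_\gamma\to X_0$ has (D).

For $y\in X_\alpha$, let the isolated families $\mathcal N_{\alpha,y,m}$, $m\ge1$, witness (D) for $\pi_\alpha^{-1}(y)$. For fixed $\alpha,n,m$, the family
$$\{N\cap R_{\alpha,n}:y\in X_\alpha,\ N\in\mathcal N_{\alpha,y,m}\}$$
is isolated, because $\hat\pi_\alpha$ is locally constant on $R_{\alpha,n}$. The closures of its members miss the diagonal. Both properties persist on taking preimages under $F^2\to X_{\alpha+1}^2$. By (2), the resulting countably many families cover $F^2\setminus\Delta$.

So $p_0$ is $\sigma$-fully closed by Proposition 4.1(c), and $C(F)$ is $\tau$-LUR for each of its fibres by Theorem B. Theorem A now applies to $p_0$.

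In general, cut the system at its finitely many exceptional steps. Apply the preceding argument to each remaining segment, and Theorem A to each exceptional step.

For a Fedorchuk compactum, adjoin the limit as the last term of the system if necessary. The hypotheses hold because the fibres are metrizable. ∎

## 5. Proof of Theorem D

In this section $\tau=\tau_p$, $\mathbb N=\{1,2,\dots\}$ and $\omega=\{0,1,\dots\}$.

The use of a tree of injections, the functionals $c_s$ in §5.2, and the "bad point" argument in §5.3 follow Haydon [4]. The new ingredient is a way of gluing infinitely many copies of a finitely branching tree so that certain contributions from consecutive copies cancel.

### 5.1. The space

Let $T$ consist of all transfinite sequences $t=((i_\xi,n_\xi))_{\xi<\alpha}$ in $\{0,1,2\}\times\mathbb N$ such that the $n_\xi$ are distinct and $r(t)=\{n_\xi:\xi<\alpha\}$ has infinite complement in $\mathbb N$. All these sequences have countable length. Write $t\preceq u$ if $u$ extends $t$. For $n\notin r(t)$, the one-term extension $t^\frown(i,n)$ belongs to $T$.

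Form $\Upsilon$ by adding to $T$ the *ray points* $\langle t,i,j\rangle$, where $t\in T$, $i\in\{0,1,2\}$ and $j\in\mathbb N$. For $u\in T$ put
$$I_u=\{t:t\preceq u\}\cup\{\langle t,i,j\rangle:t^\frown(i,n)\preceq u\text{ for some }n\ge j\},$$
$$J_u=\{\langle t,i',j\rangle:\langle t,i,j\rangle\in I_u\text{ for some }i\ne i'\}.$$
These sets are countable and disjoint. For a ray point put $I_{\langle t,i,j\rangle}=I_t\cup\{\langle t,i,j'\rangle:j'\le j\}$.

The relation $s\le v\iff s\in I_v$ makes $\Upsilon$ a tree, with the following immediate successors:

* those of $t\in T$ are the three points $\langle t,i,1\rangle$;
* those of $\langle t,i,j\rangle$ are $\langle t,i,j+1\rangle$ and, when $j\notin r(t)$, the sequence $t^\frown(i,j)$.

Let $L=\Upsilon\times\omega$. We say that the points $(t,k)$ and $(\langle t,i,j\rangle,k)$ have *base* $t$. For $u\in T$ put
$$V_{u,0}=I_u\times\{0\},\qquad V_{u,k}=(I_u\times\{k\})\cup(J_u\times\{k-1\})\quad(k\ge1).$$
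Declare $O\subset L$ open if, whenever $(u,k)\in O$ and $u\in T$ has nonzero limit length, $O$ contains $V_{u,k}\setminus V_{t,k}$ for some $t\prec u$. All other points are isolated. The sets $V_{u,k}$ and $V_{u,k}\setminus V_{t,k}$, $t\prec u$, are open.

This topology is Hausdorff. Indeed, the bases of the points of $V_{u,k}\setminus V_{t,k}$ lie between $t$ and $u$, so points with different bases have disjoint neighbourhoods. For points with the same base $u$, note that the sets $V_{u,k}$, $k\in\omega$, are pairwise disjoint and contain none of the isolated points $(\langle u,i,j\rangle,l)$.

Each $V_{u,k}$ is compact, by induction on the length of $u$. A successor step adds finitely many points. At a limit step, every neighbourhood of $(u,k)$ contains some $V_{u,k}\setminus V_{t,k}$ with $t\prec u$.

Thus $L$ is locally compact and locally countable, and hence scattered. Let $K=L\cup\{\infty\}$ be its one-point compactification.

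The sets $U_k=\Upsilon\times\{l:l<k\}$ are open and increase to $L$. Each layer $\Upsilon\times\{k\}$ carries the interval topology of the tree $\Upsilon$, in which the sets $I_s$ are compact and open. Let $X_k=U_k\cup\{\infty\}$ be the one-point compactification of $U_k$, so that $X_0$ is a point.

For $l>k$, map $X_l$ onto $X_k$ by collapsing the complement of $U_k$ to $\infty$. This map is continuous and has only one nontrivial fibre, so it is fully closed. The analogous surjections $K\to X_k$ separate points, so $K=\varprojlim X_k$. The nontrivial fibre of $X_{k+1}\to X_k$ is homeomorphic to the one-point compactification $F=\Upsilon\cup\{\infty\}$.

### 5.2. $C(F)$ is $\tau_p$-LUR

For $f\in C(F)$ put $f^0=f-f(\infty)\in C_0(\Upsilon)$. For $s\in\Upsilon$, let $s^+$ be its set of immediate successors and put
$$c_s(f)=f^0(s)-\sum_{v\in s^+}f^0(v).$$
These functionals are pointwise continuous and uniformly bounded. Let $W_n$ be the set of sequences in $T$ that have a last term of the form $(i,n)$.

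The indicators $1_{I_v}$ span an algebra which is dense in $C_0(\Upsilon)$ by Stone–Weierstrass. We have $c_s(1_{I_v})=\delta_{sv}$. Moreover, $I_v$ meets each $W_n$ in at most one point, and meets each ray in a finite set. By density, every $f\in C(F)$ satisfies
$$(c_s(f))_s\in c_0(\Upsilon),\qquad f^0|_{W_n}\in c_0(W_n),\qquad \lim_jf^0(\langle t,i,j\rangle)=0.\tag{3}$$
Put
$$\Sigma(f)=\{s:c_s(f)\ne0\}\cup\bigcup_n\{u\in W_n:f^0(u)\ne0\},\qquad \Sigma'(f)=\bigcup_{v\in\Sigma(f)}I_v.$$

We claim that $f^0$ vanishes outside $\Sigma'(f)$. Let $s\notin\Sigma'(f)$, so that no $v\ge s$ belongs to $\Sigma(f)$. For every ray point $\langle t,i,j\rangle\ge s$ this gives
$$f^0(\langle t,i,j\rangle)=f^0(\langle t,i,j+1\rangle).$$
By (3), all these values are zero. This proves the claim when $s$ is a ray point. When $s\in T$, the claim now follows from $c_s(f)=0$.

By (3) and Lemma 2.2, with thresholds $1/m$, the set $\Sigma(f)$ is the union of the values at $f$ of countably many $\sigma$-sc maps whose values are finite sets. Fix enumerations of all finite subsets of $\Upsilon$ and of all the countable sets $I_v$. We obtain $\sigma$-sc maps $s_j:C(F)\to\Upsilon$ with $\Sigma'(f)\subset\{s_j(f):j\ge1\}$. Put $z_j(f)=1_{I_{s_j(f)}}$.

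Suppose $f(x)\ne f(x')$. We may assume $f^0(x)\ne0$, so that $I_x\subset\Sigma'(f)$. If $x'\notin I_x$, then $1_{I_x}$ separates $(x,x')$. If $x'\in I_x$, then $1_{I_{x'}}$ does. In either case some $z_j(f)$ separates the pair.

So $F^2$ is tame, and $C(F)$ is $\tau_p$-LUR by Lemma 3.1(b). This proves assertion 1.

### 5.3. $C(K)$ has no Kadec norm

For $u\in T$ define
$$f_u=\sum_{k=0}^\infty(-\tfrac12)^k\,1_{V_{u,k}}\in C(K).$$
Then $\|f_u\|_\infty=1$ and
$$f_u(s,k)=(-\tfrac12)^k\big(1_{I_u}(s)-\tfrac12\,1_{J_u}(s)\big).$$
Put $C_t=\operatorname{conv}\{f_u:u\succeq t\}$. For $n\notin r(t)$, let $L_{t,n}$ be the set of points of $L$ whose base extends one of the three sequences $t^\frown(i,n)$. For fixed $t$, the sets $L_{t,n}$ are pairwise disjoint.

**Cancellation.** *If $h_i\in C_{t^\frown(i,n)}$ for $i=0,1,2$, then $\frac13(h_0+h_1+h_2)-f_t$ vanishes outside $L_{t,n}$ and has supremum norm at least $\frac13$.*

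Indeed, outside $L_{t,n}$ the function $h_i-f_t$ can be nonzero only at the points $(\langle t,i',j\rangle,k)$ with $j\le n$. Its value there is $(-\frac12)^k$ if $i'=i$, and $-\frac12(-\frac12)^k$ otherwise. The sum over $i$ is zero. At the point $(t^\frown(0,n),0)$, the function $h_0$ equals $1$, while $h_1,h_2$ and $f_t$ vanish. This proves the assertion.

Let $|||\cdot|||$ be any equivalent norm on $C(K)$. The function
$$\mu(t)=\inf\{|||g|||:g\in C_t\}$$
is bounded and nondecreasing on $T$.

Start with $t_0=\emptyset$. Given $t_j$ and distinct integers $n_1,\dots,n_j\notin r(t_j)$, put
$$T_j=\{u\succeq t_j:n_1,\dots,n_j\notin r(u)\}.$$
Choose $t_{j+1}\in T_j$ with $\mu(t_{j+1})>\sup_{T_j}\mu-2^{-j}$. Then choose $n_{j+1}\notin r(t_{j+1})\cup\{n_1,\dots,n_j\}$.

The union $t=\bigcup_jt_j$ omits every $n_j$, so $t\in T$. Also $t^\frown(i,n_{j+1})\in T_j$, and therefore
$$\mu(t^\frown(i,n_{j+1}))<\mu(t_{j+1})+2^{-j}\le\mu(t)+2^{-j}.$$
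Choose $h_{j,i}\in C_{t^\frown(i,n_{j+1})}$ with $|||h_{j,i}|||<\mu(t)+2^{-j}$, and let $g_j=\frac13\sum_ih_{j,i}$. Since $g_j\in C_t$, we have $|||g_j|||\to\mu(t)$.

By cancellation, the uniformly bounded functions $g_j-f_t$ are nonzero on pairwise disjoint sets. Hence $g_j\to f_t$ weakly. It follows that $|||f_t|||\le\mu(t)$, and equality holds because $f_t\in C_t$. Thus
$$g_j\to f_t\text{ weakly},\qquad |||g_j|||\to|||f_t|||>0,\qquad \|g_j-f_t\|_\infty\ge\tfrac13.$$
So the norm is not Kadec. This proves assertion 2.

### 5.4. The JNR property

By assertion 1 and Theorem A, every subspace $C(X_k)\subset C(K)$ is $\tau_p$-LUR. Fix $\varepsilon>0$, and write $C(X_k)=\bigcup_nE_{k,n}$ as in the slice criterion. Put
$$\theta(a)=\operatorname{sgn}(a)(|a|-\varepsilon)^+,\qquad \Theta f=\theta\circ(f-f(\infty)).$$
The map $\Theta$ is pointwise-to-pointwise continuous, and $\|f-f(\infty)-\Theta f\|\le\varepsilon$. The compact set $\{|f-f(\infty)|\ge\varepsilon\}$ lies in some $U_k$, and then $\Theta f\in C(X_k)$.

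Hence the countably many sets
$$\{f:\Theta f\in E_{k,n},\ \ m\varepsilon\le f(\infty)<(m+1)\varepsilon\},\qquad m\in\mathbb Z,$$
cover $C(K)$. In each of them, the preimages under $\Theta$ of the slices given by the criterion are relative pointwise neighbourhoods of diameter at most $4\varepsilon$. This proves assertion 3 and completes the proof of Theorem D. ∎
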